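\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\It}{\mathrm{It}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lH}{\underline{H}}
\newcommand{\uH}{\overline{H}}
\allowdisplaybreaks

\title{Distinguishing multifractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
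\maketitle

\begin{abstract}
\noindent
The classical multifractional Brownian motion (mBm) and the It\^o-mBm are competing models for a signal whose Hurst exponent $H_t$ varies in time. We determine exactly when a single path can tell them apart. For H\"older continuous parameters of any order, the two laws are equivalent if the parameters agree and $H$ has finite Sobolev energy of the variable order $H_t+\frac12$. In all other cases they are mutually singular. We construct a test from discrete observations which needs neither the Hurst function nor its smoothness, and which is consistent whenever the energy is infinite. For Hurst functions bounded by $\uH$, the two models are asymptotically equivalent in Le Cam's sense if and only if the H\"older smoothness exceeds $\uH+\frac12$. The same energy measures the loss from forecasting a classical mBm with the It\^o model.
\end{abstract}

\section{Introduction}

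For a two-sided Brownian motion $B$ and $h\in(0,1)$, the moving average
\[
Y(t,h)=\int_{-\infty}^t k(t,s,h)\,dB_s,\qquad k(t,s,h)=(t-s)_+^{h-\frac12}-(-s)_+^{h-\frac12},
\]
is a multiple of the fractional Brownian motion (fBm) with Hurst exponent $h$. To describe data whose roughness changes over time, one replaces $h$ by a function. Evaluating this function at the time of observation gives the classical multifractional Brownian motion (mBm) of \cite{PL95},
\begin{align}
X^{\cl}_t=\sigma\, Y(t,H_t), \label{eq:cl}
\end{align}
see also \cite{BJR97}. Evaluating it at the time of the noise gives the It\^o-mBm of \cite{AEH18} and \cite{LMS21}, which builds on an idea of \cite{Sur08},
\begin{align}
X^{\It}_t=\int_{-\infty}^t \sigma_s\,k(t,s,H_s)\,dB_s. \label{eq:ito}
\end{align}
Estimation of $H$ is treated by \cite{Coe05}, \cite{BS13} and \cite{SH20} for the first model, and by \cite{AB23} and \cite{MW25} for the second.

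\cite{MW25} recommend the It\^o-mBm because its statistical theory copes better with rough Hurst functions. They point out that this preference has no empirical support so far, and they ask two questions: whether data can discriminate between \eqref{eq:cl} and \eqref{eq:ito}, and whether the choice matters for forecasting or asset pricing. This paper settles the first question by a necessary and sufficient condition, and shows that the same condition bears on the second.

Earlier comparisons of multifractional processes concern covariances and path regularity. \cite{ST06} and \cite{DO06} show that different representations of the classical mBm have different covariances. \cite{AB10} prove that a wavelet-based variant differs from the classical mBm by a smoother process. \cite{LMS21} show that the H\"older exponent of \eqref{eq:ito}, unlike that of \eqref{eq:cl}, is not limited by the regularity of $H$. This separates the models when $H$ is rougher than the tangent fBm, but leaves open the usual case in which both have the same tangent process. There the question is one of equivalence or singularity of Gaussian measures. For constant Hurst exponents such problems are well understood \citep{Che01,vZ07,Pic11}. For a variable exponent, \cite{HNP17} prove a Girsanov theorem for the Riemann--Liouville mBm with $H\in C^1$ and $H<\frac12$, by inverting the variable-order fractional integral studied by \cite{Sam95}. We are not aware of an equivalence criterion for the two models above.

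Our starting point is that a second difference $\Delta$ near time $t$ satisfies
\begin{align}
\Delta X^{\cl}\approx \Delta X^{\It}+\sigma\,\partial_hY(t,H_t)\,\Delta H . \label{eq:heuristic}
\end{align}
Thus the classical path contains a randomly modulated copy of its own Hurst function. We show that the It\^o-mBm hides this copy exactly if $H$ has finite Sobolev energy of order $H_t+\frac12$ (Theorem~\ref{thm:dichotomy}). The threshold lies half a derivative above the one visible from path regularity, and even a continuously differentiable $H$ can make the laws singular.

Singularity of each pair of laws does not by itself give a statistical procedure, because $H$ is unknown. We therefore estimate $H$ from the fine scales of the data, and search for its copy at the coarse scales. This yields a single test which detects every classical mBm that could be detected with known parameters (Theorem~\ref{thm:test}). We also find the exact smoothness above which the two models are asymptotically the same statistical experiment (Theorem~\ref{thm:lecam}), and we bound the cost of forecasting with the wrong model from both sides (Theorem~\ref{thm:regret}).

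Section~\ref{sec:dichotomy} states the criterion for a continuously observed path, and Section~\ref{sec:discrete} treats discrete observations. The Appendix contains the proofs.

\section{Equivalence and singularity}\label{sec:dichotomy}

We observe the process on $\T=[a,1]$, where $0\le a<1$. Let $\Theta$ be the class of deterministic functions
\[
\theta=(\sigma,H):(-\infty,1]\to[\underline\sigma,\overline\sigma]\times[\lH,\uH],\qquad |\theta_t-\theta_s|\le L|t-s|^\eta ,
\]
where $0<\underline\sigma\le\overline\sigma$, $0<\lH<\uH<1$, $L>0$, and $\eta\in(0,1]$ may be arbitrarily small. Let $\Theta_0$ consist of those $\theta$ for which $\sigma$ is constant on $\T$. We write $P^{\It}_\theta$ for the law of \eqref{eq:ito} on $C(\T)$, and $P^{\cl}_\theta$ for the law of \eqref{eq:cl} if $\theta\in\Theta_0$. Unless stated otherwise, the positive constants $c,C,\delta$ depend only on $a$ and $\Theta$, and may change from line to line.

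Let $\D_j$ be the partition of $\T$ into $2^j$ intervals of equal length. For such an interval $I=[l_I,r_I]$ with midpoint $m_I$, set
\[
\Delta_Ix=x(l_I)-2x(m_I)+x(r_I),\qquad \theta_I=(\sigma_I,H_I)=\theta_{m_I}.
\]
We define the \emph{energy} of the Hurst function as
\begin{align}
\En(H)=\sum_{j\ge0}E_j,\qquad E_j=\sum_{I\in\D_j}w(r_I)^2\,\frac{(\Delta_IH)^2}{|I|^{2H_I}},\qquad w(t)=t^{H_t}\log(e/t), \label{eq:energy}
\end{align}
and write $\En_N(H)=\sum_{j<N}E_j$. The weight $w$ reflects that both processes are pinned at the origin, and may be ignored if $a>0$. Apart from the weight, \eqref{eq:energy} is the Faber--Schauder form of a squared Sobolev seminorm of order $H_t+\frac12$, see Lemma~\ref{lem:ito}.

\begin{theorem}\label{thm:dichotomy}
Let $\theta=(\sigma,H)\in\Theta_0$ and $\theta'\in\Theta$. The laws $P^{\cl}_\theta$ and $P^{\It}_{\theta'}$ are equivalent if
\[
\theta'=\theta\ \text{ on }\T\qquad\text{and}\qquad \En(H)<\infty,
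\]
and mutually singular otherwise. If they are equivalent and $a=0$, there is a square integrable kernel $\kappa$ such that $X^{\cl}$ equals the It\^o-mBm with parameter $\theta'$ driven by
\begin{align}
d\widetilde B_t=dB_t+\mathbf 1_{t>0}\Big(\int_{-\infty}^t\kappa(t,s)\,dB_s\Big)dt. \label{eq:hitsuda}
\end{align}
\end{theorem}

Formula \eqref{eq:hitsuda} is a representation in the sense of \cite{Hit68}. For finite energy, every almost sure path property of one model holds for the other.

\begin{remark}\label{rem:examples}
The energy is finite if $H$ has H\"older smoothness $\gamma>\max_\T H+\frac12$. This covers all $C^2$ functions, and all Lipschitz functions with values below $\frac12$. For the opposite case, let $a>0$, $\gamma\in(0,2)\setminus\{1\}$, and
\[
H_t=h+\epsilon\sum_{i\ge0}2^{-i\gamma}\cos\big(2^i\pi\tfrac{t-a}{1-a}\big),
\]
which has H\"older smoothness $\gamma$. The average of $\Delta_IH$ over $\D_j$ is $4\epsilon2^{-(j+1)\gamma}$, so $E_j$ is at least a multiple of $2^{j(1+2\min_\T H-2\gamma)}$. Hence the laws are singular for $\gamma\le\min_\T H+\frac12$. For $h>\frac12$, this includes continuously differentiable functions.
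\end{remark}

\begin{remark}
Let $a=0$, and consider the price model $dS_t/S_t=e^{X_t}(\varrho\,dB_t+\sqrt{1-\varrho^2}\,dB'_t)$, with $|\varrho|<1$ and an independent Brownian motion $B'$. If the energy is finite, the drift in \eqref{eq:hitsuda} can be offset by a drift of the same form in $B'$. The laws of $(S,X)$ in the two models are then equivalent. In the filtration of $(S,X)$, the models thus have the same equivalent martingale measures and the same arbitrage-free prices.
\end{remark}

\section{Inference from discrete observations}\label{sec:discrete}

We now observe $X$ at the points $a+(1-a)\frac in$, $i=0,\ldots,n$, where $n=2^N$. The laws of these observations are denoted by $P^{\cl}_{\theta,n}$ and $P^{\It}_{\theta,n}$.

\subsection{Testing for the It\^o-mBm}

Let $a>0$, and consider the problem
\[
\mathbb H_0:\ X\text{ is an It\^o-mBm}\quad\leftrightarrow\quad \mathbb H_1:\ X\text{ is a classical mBm},
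\]
with unknown parameters on both sides. If $\En(H)<\infty$, then by Theorem~\ref{thm:dichotomy} any test which is consistent against $P^{\cl}_\theta$ also rejects $P^{\It}_\theta$ with probability tending to one. The most one can ask for is thus consistency whenever $\En(H)=\infty$.

As pilot estimator we use quadratic variations at two frequencies, following \cite{KW97} and \cite{IL97}. Let $M=\lfloor N/2\rfloor$, and let $J(t)\in\D_{\lfloor M/2\rfloor}$ contain $t$. Denote by $Q_j[x](t)$ the average of $(x(r_I)-x(l_I))^2$ over all $I\in\D_j$ with $I\subset J(t)$. With $\nu(h)=(1-a)^{2h}\Var Y(1,h)$, set
\[
\widehat H_t=\Big(\frac1{2M}\log_2\frac{Q_M[X](t)}{Q_{2M}[X](t)}\Big)\vee\lH\wedge\uH,\qquad
\widehat\sigma_t^2=\frac{Q_M[X](t)^2}{\nu(\widehat H_t)\,Q_{2M}[X](t)} .
\]
Relation \eqref{eq:heuristic} suggests correlating the second differences of $X$ with those of $\widehat H$. It is convenient to use the monotone transform
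\begin{align}
f_H(t)=(e^{2t}-1)\,2^{-H_t-\frac12}\,\Gamma(H_t+\tfrac12)=\int_{-\infty}^1k(t,s,H_t)e^{2s}\,ds . \label{eq:template}
\end{align}
With sums running over all $I\in\D_j$, $j_0\le j<j_1$, define
\[
S(H)=\sum_I\frac{\Delta_If_H}{|I|^{2H_I}}\,\Delta_IX,\qquad
V(\theta)=\Var\Big(\sum_I\frac{\Delta_If_H}{|I|^{2H_I}}\,\sigma_I\,\Delta_IY(\cdot,H_I)\Big).
\]
The variance $V$ can be computed from the explicit covariance of $Y$ \citep{ST06}. Our statistics are
\[
T_n=\frac{S(\widehat H)}{\sqrt{1+V(\widehat\theta)}},\qquad U_n=\max_{t,t'\in\T}\big|\log(\widehat\sigma_t/\widehat\sigma_{t'})\big| .
\]
Neither depends on $\eta$ or $L$. The second one checks whether the estimated volatility is constant. It is only needed if $H$ is so rough that the pilot estimator fails under the alternative.

\begin{theorem}\label{thm:test}
Let $a>0$, let $j_0$ be fixed, and let $j_1\to\infty$ with $j_1=o(N)$. Denote by $z$ the standard normal $(1-\frac\alpha2)$-quantile.
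\begin{enumerate}[(i)]
\item Under the null hypothesis,
\[
\limsup_{n\to\infty}\ \sup_{\theta\in\Theta}P^{\It}_\theta(|T_n|>z)\le\alpha+C2^{-\delta j_0},
\]
and $T_n\Rightarrow\mathcal N(0,1)$ if $\En(H)=\infty$. For $\theta\in\Theta_0$, also $P^{\It}_\theta(U_n>1/N)\to0$.
\item If $\theta\in\Theta_0$, $\En(H)=\infty$ and $\eta>\uH$, then $P^{\cl}_\theta(|T_n|>z)\to1$.
\item If $j_1=o(\log N)$, then for every $\theta\in\Theta_0$ with $\En(H)=\infty$,
\[
P^{\cl}_\theta\big(|T_n|>z\ \text{ or }\ U_n>1/N\big)\to1 .
\]
\end{enumerate}
\end{theorem}

Under the customary condition $\eta>\uH$, the test based on $T_n$ alone is consistent, and it allows for a time-varying volatility under the null. If the volatility is constant in both models, the combined test needs no such condition.

\begin{remark}
Let $a>0$ and $\sigma$ be constant. Let $H$ be random and independent of $B$, with H\"older paths in $[\lH,\uH]$. If $\En(H)<\infty$ almost surely, conditioning on $H$ shows that the two laws of $X$ are equivalent. If $\En(H)=\infty$ almost surely, they are singular, because Theorem~\ref{thm:test} uses the same test for all paths of $H$ and $\alpha$ is arbitrary. Finite energy forces zero dyadic quadratic variation, by Lemma~\ref{lem:det}(c). Hence the models are singular whenever $H$ is a nondegenerate diffusion.
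\end{remark}

\subsection{Asymptotic equivalence}

For $\gamma>0$, let $\mathcal P_\gamma$ be the set of pairs $(\sigma,H)$ with constant $\sigma\in[\underline\sigma,\overline\sigma]$ and $H:\T\to[\lH,\uH]$, such that the derivative of $H$ of order $\lceil\gamma\rceil-1$ is H\"older continuous with exponent $\gamma-\lceil\gamma\rceil+1$ and constant $L$. We set $H_s=H_a$ for $s<a$, so that both models have the same parameter set. Two sequences of experiments are asymptotically equivalent if Markov kernels, not depending on the parameter, transform each into the other with uniformly vanishing error in total variation \citep{LY00}.

\begin{theorem}\label{thm:lecam}
Let $0\le a<1$. The experiments $(P^{\cl}_{\theta,n})_{\theta\in\mathcal P_\gamma}$ and $(P^{\It}_{\theta,n})_{\theta\in\mathcal P_\gamma}$ are asymptotically equivalent if and only if $\gamma>\uH+\frac12$.
\end{theorem}

Above the threshold, every decision problem with bounded loss has the same asymptotic minimax risk in both models.

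\subsection{Application to forecasting}

Suppose that the data follow the classical model, while a forecaster predicts each observation from the preceding ones with the It\^o model and the correct $\theta$. By the chain rule, the expected cumulative loss in logarithmic score, relative to the optimal forecasts, is the Kullback--Leibler divergence $\mathcal R_n=\KL(P^{\cl}_{\theta,n}\,\|\,P^{\It}_{\theta,n})$.

\begin{theorem}\label{thm:regret}
Let $a>0$ and $\theta\in\Theta_0$. For all sufficiently large $n$,
\[
c\,\En_N(H)-C\ \le\ \mathcal R_n\ \le\ C\big(1+\En_N(H)+n^{1-2\eta}\log(n)^2\big).
\]
Moreover, $\sup_n\mathcal R_n<\infty$ if and only if $\En(H)<\infty$.
\end{theorem}

There are thus three regimes. For smoothness above $\uH+\frac12$, the total loss stays bounded. For smoothness between $\uH$ and $\uH+\frac12$, it may diverge, but the loss per forecast $\mathcal R_n/n$ vanishes. For smoothness below $\uH$, the example in Remark~\ref{rem:examples} shows that even $\mathcal R_n/n$ may diverge.

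\section{Discussion}

Whether the choice between the two models is an empirical matter depends on a single quantity, the energy \eqref{eq:energy}. If it is finite, no sampling frequency allows a consistent decision, and it is reasonable to pick the more convenient model. If it is infinite, the data decide. Hurst functions which fluctuate like a diffusion fall into the second case.

Our results are asymptotic. In particular, the slow growth of $j_1$ in Theorem~\ref{thm:test}(iii) serves to cover all H\"older exponents at once, and we do not claim that the test has optimal power in finite samples. We also require $H$ to be deterministic or independent of $B$. In the It\^o model, $H$ may be correlated with $B$. This produces another kind of dependence between $\Delta_IX$ and $\Delta_IH$, and separating it from \eqref{eq:heuristic} remains open.

\appendix
\section{Comparison of Gaussian measures}\label{sec:gauss}

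We use the theorem of \cite{Fel58} and \cite{Haj58} in the following form, see also \cite{Bog98}.

\begin{theorem}\label{thm:FH}
Two centered Gaussian laws $P_0,P_1$ on $\R^{\mathbb N}$, with covariance matrices $\Sigma_0,\Sigma_1$, are either equivalent or singular. Suppose that $\Sigma_0$ is bounded and boundedly invertible on $\ell^2$. Then the laws are equivalent if and only if $\Sigma_1-\Sigma_0$ is Hilbert--Schmidt and $\Sigma_1$ is boundedly invertible. In this case, $\KL(P_1\|P_0)<\infty$.
\end{theorem}

If $K$ has finite rank and $\Id+K$ is invertible, then
\begin{align}
\KL\big(\mathcal N(0,(\Id+K)(\Id+K)^*)\,\|\,\mathcal N(0,\Id)\big)=\tfrac12\|K\|_{\HS}^2+\tr K-\log|\det(\Id+K)| . \label{eq:KL}
\end{align}
With Pinsker's inequality, this gives in any finite dimension and with a universal constant
\begin{align}
\|P_1-P_0\|_{\mathrm{TV}}\le C\|\Sigma_0^{-1}\|\,\|\Sigma_1-\Sigma_0\|_{\HS}. \label{eq:TV}
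\end{align}
We also recall that $\Id+K$ is invertible if $K$ is a Volterra operator with square integrable kernel.

\section{Proofs}

\subsection{Preliminaries}

The field $Y$ has stationary increments in $t$, and $(Y(\lambda t,h))_{t,h}$ has the law of $(\lambda^hY(t,h))_{t,h}$. Hence, for $t,t'\in[0,1]$, $h\in[\lH,\uH]$ and $i=0,1,2$,
\begin{align}
\|\partial_h^i(Y(t,h)-Y(t',h))\|_{L_2}\le C|t-t'|^h\log(e/|t-t'|)^i . \label{eq:field}
\end{align}
By Kolmogorov's criterion, $Y$ and $\partial_hY$ have continuous versions. Bounding a supremum over $h$ by the $L_2$ norms of the function and its derivative, we also get $\int\sup_h|k(t,s,h)-k(t',s,h)|^2ds\le C|t-t'|^{\lH}$, so $X^{\It}$ has a continuous version. We often use that $d^{H_t}\asymp d^{H_{t'}}$ if $|t-t'|\le Cd$ and $d\le1$.

For $x\in C(\T)$, define the coefficient sequence
\[
\mathbf c(x)=\big(x(a),\ x(1)-x(a),\ (\mathbf c_I(x))_I\big),\qquad \mathbf c_I(x)=|I|^{-H_I}\Delta_Ix ,
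\]
and let $\Sp_H$ be the space of functions with $\|x\|_H=\|\mathbf c(x)\|_{\ell^2}<\infty$. If $a=0$, we require $x(0)=0$ in $\Sp_H$ and omit the first coordinate. Let $\Pi_N$ be the linear interpolation at the endpoints of $\D_N$, with $\Pi_\infty=\Id$. If $\Lambda_I$ is the tent function of height one on $I$, then
\begin{align}
x=\Pi_0x-\tfrac12\sum_I(\Delta_Ix)\Lambda_I , \label{eq:schauder}
\end{align}
and $\Pi_N$ retains the levels $j<N$. In particular, $\mathbf c$ is an isometry from $\Sp_H$ onto $\ell^2$. The analysis of fBm in these coordinates goes back to \cite{CKR93}. Finally, set
\[
\omega_I(x)=|x(l_I)-x(m_I)|+|x(r_I)-x(m_I)|,\quad d_j(x)^2=\sum_{I\in\D_j}(\Delta_Ix)^2,\quad o_j(x)^2=\sum_{I\in\D_j}(\operatorname{osc}_Ix)^2 .
\]

\begin{lemma}\label{lem:det}
Let $x\in C(\T)$ take values in a compact interval $U$, and let $N\le\infty$. The following bounds hold with constants which may also depend on $U$.
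\begin{enumerate}[(a)]
\item If $\rho\ge0$ is bounded and $\rho(t)\le C\rho(t')$ for $t\le t'$, then
\[
\sum_{j<N}\sum_{I\in\D_j}\rho(r_I)\frac{\omega_I(x)^4}{|I|^{2H_I}}\le C+C\sum_{j<N}\sum_{I\in\D_j}\rho(r_I)\frac{(\Delta_Ix)^4}{|I|^{2H_I}} .
\]
\item If $F\in C^2(\T\times U)$, then $\|\Pi_NF(\cdot,x)\|_H\le C\|F\|_{C^2}(1+\|\Pi_Nx\|_H)$.
\item $\sum_j(1+j)^2o_j(x)^2\le C+C\sum_j(1+j)^5d_j(x)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:schauder}, $\omega_I\le C|I|+\sum_{I'\supseteq I}\frac{|I|}{|I'|}|\Delta_{I'}x|$. H\"older's inequality gives
\[
\omega_I^4\le C|I|^4+C\sum_{I'\supseteq I}(|I|/|I'|)^{7/2}(\Delta_{I'}x)^4 .
\]
The $2^i$ subintervals $I\subset I'$ of length $2^{-i}|I'|$ satisfy $\rho(r_I)|I|^{-2H_I}\le C4^i\rho(r_{I'})|I'|^{-2H_{I'}}$. The claim follows from $\sum_i2^{i(1+2-7/2)}<\infty$ and $\sum_I|I|^{4-2H_I}\le C$.

(b) A Taylor expansion gives $|\Delta_IF(\cdot,x)|\le C\|F\|_{C^2}(|\Delta_Ix|+\omega_I^2+|I|^2)$. Apply (a) with $\rho=1$, and use that $\Delta_Ix$ is bounded.

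(c) Treating each level of \eqref{eq:schauder} separately, we get
\[
o_j\le C2^{-j/2}+C\sum_{i<j}2^{-(j-i)/2}d_i+\sum_{i\ge j}d_i .
\]
The square of the last sum is at most $C\sum_{i\ge j}(1+i)^2d_i^2$. Squaring and summing over $j$ gives the claim.
\end{proof}

Define operators on $L_2(-\infty,1]$ by
\[
Au(t)=\int\sigma_sk(t,s,H_s)u(s)\,ds,\qquad A^{\cl}u(t)=\sigma\int k(t,s,H_t)u(s)\,ds,\qquad t\in\T .
\]
The covariance matrices of $\mathbf c(X^{\It})$ and $\mathbf c(X^{\cl})$ are $\Sigma=(\mathbf cA)(\mathbf cA)^*$ and $\Sigma^{\cl}=(\mathbf cA^{\cl})(\mathbf cA^{\cl})^*$. Let
\[
g(v,h)=v_+^{h-\frac12}-2(v-\tfrac12)_+^{h-\frac12}+(v-1)_+^{h-\frac12},
\]
and, with $v=(r_I-s)/|I|$,
\[
\varphi_I(s)=|I|^{H_s-H_I}\varphi^0_I(s),\qquad \varphi^0_I(s)=\frac{\sigma_s\,g(v,H_s)}{|I|^{1/2}},\qquad \psi_I(s)=\frac{\sigma_I\,g(v,H_I)}{|I|^{1/2}} .
\]
Then $\mathbf c_I(X^{\It})=\int\varphi_I\,dB$ and $\mathbf c_I(\sigma_IY(\cdot,H_I))=\int\psi_I\,dB$. By the norm of a family $(\chi_I)$ we mean the operator norm of $u\mapsto(\langle u,\chi_I\rangle)_I$ from $L_2$ to $\ell^2$.

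Fix $0<p<\lH$ and $\uH<p'<1$, and define the envelope
\[
G(v)=\mathbf 1_{0<v\le2}\sum_{y\in\{0,\frac12,1\}}|v-y|^{p-\frac12}+\mathbf 1_{v>2}\,v^{p'-\frac52},\qquad \int G(v)^2(1+v)^2dv<\infty .
\]
For $h$ between $H_s$ and $H_I$, we have $|I|^{h-H_I}(|g|+|\partial_hg|)(v,h)\le CG(v)$. For $v\le2$, this holds because $|I|^{h-H_I}\le C$. For $v>2$, the left side is at most $C(v|I|)^{h-H_I}v^{H_I-5/2}\log v$, and $(v|I|)^{h-H_I}$ is bounded if $v|I|\le1$ and at most $v^{\uH-H_I}$ otherwise. The mean value theorem now gives, for $I\in\D_j$,
\begin{align}
|\varphi_I-\psi_I|(s)+|\varphi_I^0-\psi_I|(s)\le C(1+j)\,|\theta_s-\theta_I|\,|I|^{-1/2}G(v). \label{eq:envelope}
\end{align}
By the inequalities of Cauchy--Schwarz and Young, a family indexed by $\D_j$ and bounded by $|I|^{-1/2}\widetilde G(v)$ has norm at most $\sum_i\|\widetilde G\|_{L_2(i,i+1)}$. Since $|\theta_s-\theta_I|\le C(2^{-j}(1+v))^{\eta\wedge\frac12}$, we obtain
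\begin{align}
\|(\varphi_I-\psi_I)_{I\in\D_j}\|+\|(\varphi^0_I-\psi_I)_{I\in\D_j}\|\le C2^{-\delta j}. \label{eq:level}
\end{align}

The next lemma identifies $\Sp_H$ as the Cameron--Martin space of the It\^o-mBm.

\begin{lemma}\label{lem:ito}
Let $\theta\in\Theta$.
\begin{enumerate}[(a)]
\item $\|Au\|_H\le C\|u\|_{L_2}$.
\item There is $j_*$ such that, for all $J\in\D_j$ with $j\ge j_*$, the operator
\[
A_J:L_2(J)\to\ell^2,\qquad A_Ju=\big(|J|^{-H_J}Au(r_J),\ (\mathbf c_I(Au))_{I\subseteq J}\big),
\]
is invertible with $\|A_J^{-1}\|\le C$.
\item For each $x\in\Sp_H$ with $x(a)=0$, there is a unique $u=A_+^{-1}x\in L_2(\T)$ with $Au=x$, and $\|u\|_{L_2}\le C\|x\|_H$. If $x$ vanishes on $[a,t]$, then so does $u$.
\item $c\,\Id\le\Sigma\le C\,\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\zeta$ range over a compact subset of the strip $0<\operatorname{Re}\zeta<1$, and let $\Phi_\zeta$ be the operator of the family $|I|^{-1/2}g(v,\zeta)$. The Fourier transform of $g(\cdot,\zeta)$ satisfies
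\[
\widehat g(\xi)=\Gamma(\zeta+\tfrac12)(i\xi)^{-\zeta-\frac12}(1-e^{-i\xi/2})^2,\qquad |\widehat g(\xi)|\le C\min(|\xi|^{\frac12},|\xi|^{-\frac12-\delta}).
\]
We use the standard estimate for wavelet frames \citep[Ch.~3]{Dau92}. By Parseval's identity for Fourier series and Cauchy--Schwarz, the intervals of length $\ell$ contribute to $\|\Phi_\zeta u\|^2$ at most
\[
C\,\sup_\xi\sum_{m\in\mathbb Z}|\widehat g(\xi+2\pi m)|^{2-2\tau}\ \int|\widehat u(\xi)|^2|\widehat g(\ell\xi)|^{2\tau}d\xi .
\]
The supremum is finite for small $\tau>0$, and the sum of $|\widehat g(\ell\xi)|^{2\tau}$ over the dyadic lengths is bounded. Hence $\|\Phi_\zeta\|\le C$.

Cauchy's formula, along a contour around $[\lH,\uH]$, represents the operator of the family $(\varphi^0_I)$ as
\begin{align}
\Phi^0u=\frac1{2\pi i}\oint\Phi_\zeta\Big(\frac{\sigma u}{\zeta-H}\Big)d\zeta . \label{eq:cauchy}
\end{align}
Thus $\Phi^0$ is bounded, and Lipschitz in $\theta$ for the uniform norm. The two remaining coordinates of $\mathbf cA$ are bounded functionals, so (a) follows from \eqref{eq:level}.

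(b) Let $\overline A_J$ be the operator $A_J$ for the constant parameter $\theta_J$. By \eqref{eq:level} and \eqref{eq:cauchy}, and by the mean value theorem for the first coordinate, $\|A_J-\overline A_J\|\le C2^{-\delta j}$. It therefore suffices to invert $\overline A_J$ with a uniform bound. By scaling, we may take $J=[0,1]$ and $\theta_J=(1,h)$.

The Abel operator $u\mapsto\int_0^t(t-s)^{h-1/2}u(s)\,ds$ is injective. With $b_h=\Gamma(h+\frac12)\Gamma(\frac32-h)$, it maps $b_h^{-1}(s-y)_+^{1/2-h}$ to $(t-y)_+$ for $y\ge0$. It therefore maps
\[
2b_h^{-1}|I|^{-1/2}\,g\big(\tfrac{s-l_I}{|I|},1-h\big)\quad\text{to}\quad|I|^h\Lambda_I .
\]
Up to a constant and a reflection of time, these preimages form the family of $\Phi_{1-h}$, which has bounded norm. By \eqref{eq:schauder}, $\overline A_J$ has a uniformly bounded inverse.

(c) Use (b) to solve $Au=x$ on the first interval of $\D_{j_*}$, and subtract $Au$ from $x$. By (a), the difference has norm at most $C\|x\|_H$, and it vanishes on the first interval. Repeating this step $2^{j_*}$ times gives a solution. If $Au$ vanishes on $[a,t]$, injectivity of $A_J$ on successive intervals of arbitrarily high level shows that $u$ vanishes on $[a,t]$. This also gives uniqueness.

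(d) If $a>0$, then $A\mathbf 1_{[0,a]}(a)\ge c$. Together with (a) and (c), this shows that $\mathbf cA$ is bounded and has a bounded right inverse.
\end{proof}

We now make \eqref{eq:heuristic} precise.

\begin{lemma}\label{lem:diff}
Let $\theta\in\Theta_0$ and $Z_I=\sigma\,\partial_hY(m_I,H_I)$. For $I\in\D_j$,
\begin{gather}
\mathbf c_I(X^{\cl}-X^{\It})=Z_I\,\mathbf c_I(H)+R_I,\qquad \|Z_I\|_{L_2}\le Cw(r_I), \label{eq:decomp}\\
\|R_I\|_{L_2}\le\|\varphi_I-\psi_I\|_{L_2}+C(1+j)\,\omega_I(H)+Cw(r_I)\log(e/r_I)\,\frac{\omega_I(H)^2}{|I|^{H_I}} . \label{eq:rem}
\end{gather}
With $\epsilon_N=N^22^{N(1-2\eta)}$ and $\epsilon_\infty=0$, we have for all $N\le\infty$
\begin{align}
\sum_{j<N}\sum_{I\in\D_j}\E R_I^2&\le C\Big(1+\sum_{j<N}2^{-\delta j}E_j+\epsilon_N\Big), \label{eq:remsum}\\
\|\Pi_N(A^{\cl}-A)\|_{\HS}^2=\E\|\Pi_N(X^{\cl}-X^{\It})\|_H^2&\le C\big(1+\En_N(H)+\epsilon_N\big). \label{eq:HS}
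\end{align}
\end{lemma}

\begin{proof}
We have
\[
\Delta_IX^{\cl}=\sigma\Delta_IY(\cdot,H_I)+\sigma\sum_{t\in\{l_I,r_I\}}\big[Y(t,H_t)-Y(t,H_I)\big].
\]
The first term equals $\Delta_IX^{\It}-|I|^{H_I}\int(\varphi_I-\psi_I)\,dB$. In the brackets, replace the time argument of $Y$ by $m_I$. By \eqref{eq:field}, this costs $C(1+j)\omega_I(H)|I|^{H_I}$ in $L_2$. A second order expansion in $h$, and \eqref{eq:field} with $t'=0$, now give \eqref{eq:decomp} and \eqref{eq:rem}.

To sum the last term of \eqref{eq:rem}, apply Lemma~\ref{lem:det}(a) with $\rho(t)=w(t)^2\log(e/t)^2\asymp t^{2H_0}\log(e/t)^4$. Since $(\Delta_IH)^2\log(e/r_I)^2\le C2^{-\delta j}$, the sum of squares is at most $C+C\sum_{j<N}2^{-\delta j}E_j$.

For the first term, fix $v>0$ and consider the points $s=r_I-v|I|$, $I\in\D_j$. At most $v$ of them lie to the left of $a$, and these satisfy $|\theta_s-\theta_a|\le C(v2^{-j})^{\eta\wedge\frac12}$. Moreover, $|\theta_{s\vee a}-\theta_I|$ is bounded by the sum of the oscillations of $H$ on at most $v+1$ consecutive intervals. Hence
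\[
\sum_{I\in\D_j}|\theta_{r_I-v|I|}-\theta_I|^2\le C(1+v)^2\big(o_j(H)^2+2^{-\delta j}\big).
\]
By \eqref{eq:envelope}, the first two terms of \eqref{eq:rem} contribute at most $C+C\sum_{j<N}(1+j)^2o_j(H)^2$. Since $|H-\Pi_NH|\le C2^{-N\eta}$, Lemma~\ref{lem:det}(c) applied to $\Pi_NH$ bounds this by
\[
C+C\epsilon_N+C\sum_{j<N}(1+j)^5d_j(H)^2 .
\]
The first $\lfloor 2^{j\eta}\rfloor$ intervals of $\D_j$ contribute at most $C2^{-j\eta}$ to $d_j(H)^2$. All others satisfy $w(r_I)|I|^{-H_I}\ge c(r_I/|I|)^{H_I}\ge c2^{j\eta\lH}$. Thus $d_j(H)^2\le C2^{-\delta j}(1+E_j)$, which proves \eqref{eq:remsum}. The bound \eqref{eq:HS} follows from \eqref{eq:decomp}.
\end{proof}

\subsection{Equivalence and singularity}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Theorem~\ref{thm:FH}, it suffices to characterize equivalence.

\medskip\noindent\underline{Step (i): Sufficiency.}
The classical law depends on $\theta$ only through its values on $\T$, so we may assume $\theta=\theta'$. We first match the values at $a$. If $a=0$, set $K_0=0$. If $a>0$, the functionals $u\mapsto Au(a)$ and $u\mapsto A^{\cl}u(a)$ are given by vectors $e,e^{\cl}\in L_2(-\infty,a]$ with norms in $[c,C]$. On a plane in $L_2(-\infty,a]$ containing both, let $(\Id+K_0)^*$ be a rotation followed by a dilation which maps $e$ to $e^{\cl}$. Let it be the identity on the orthogonal complement. Then $K_0$ has rank at most two, $\|(\Id+K_0)^{\pm1}\|\le C$, and all functions in the range of
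\[
D=A^{\cl}-A(\Id+K_0)
\]
vanish at $a$. By \eqref{eq:HS}, $D$ is Hilbert--Schmidt as an operator into $\Sp_H$. Hence $K_1=A_+^{-1}D$ is Hilbert--Schmidt, and
\begin{align}
A^{\cl}=A(\Id+K),\qquad K=K_0+K_1 . \label{eq:factor}
\end{align}
If $u$ vanishes on $(-\infty,t]$ for some $t\ge a$, then $Du$ vanishes on $[a,t]$, and so does $K_1u$ by Lemma~\ref{lem:ito}(c). Thus $K_1$ has a Volterra kernel $\kappa$. With respect to $L_2(-\infty,a]\oplus L_2(\T)$, the operator $\Id+K$ is block triangular with invertible diagonal blocks, hence invertible.

By \eqref{eq:factor} and Lemma~\ref{lem:ito}(d), $\Sigma^{\cl}$ is boundedly invertible and $\Sigma^{\cl}-\Sigma$ is Hilbert--Schmidt. So the laws are equivalent. For $a=0$, \eqref{eq:factor} and the stochastic Fubini theorem give \eqref{eq:hitsuda}.

\medskip\noindent\underline{Step (ii): Necessity for $a>0$.}
Suppose that the laws are equivalent, and normalize the coefficients with $H'$. By Lemma~\ref{lem:ito}(d) and Theorem~\ref{thm:FH}, $\Sigma^{\cl}$ is bounded, so $A^{\cl}$ maps $L_2$ into $\Sp_{H'}$. By \eqref{eq:template}, $f_H\in\Sp_{H'}$. The function $h\mapsto2^{-h}\Gamma(h+\frac12)$ has a strictly negative derivative on $[0,1]$, because
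\begin{align}
(\log\Gamma)'(h+\tfrac12)\le(\log\Gamma)'(\tfrac32)<\log2 . \label{eq:digamma}
\end{align}
We apply Lemma~\ref{lem:det}(b) twice, first to divide by $e^{2t}-1$ and then to invert this function. This yields
\begin{align}
\|\Pi_NH\|_{H'}\le C(1+\|\Pi_Nf_H\|_{H'}),\qquad N\le\infty, \label{eq:invert}
\end{align}
an inequality which does not use the equivalence. In particular, $\|H\|_{H'}<\infty$.

By Lemma~\ref{lem:det}(a), we then have $|\Delta_IH|+\omega_I(H)^2=o(|I|^{H'_I})$ as $|I|\to0$. The expansion in the proof of Lemma~\ref{lem:diff}, and \eqref{eq:level}, show that
\begin{align*}
|I|^{-H'_I}\|\Delta_IX^{\cl}\|_{L_2}&=|I|^{H_I-H'_I}\big(\sigma\|g(\cdot,H_I)\|_{L_2}+o(1)\big)+o(1),\\
|I|^{-H'_I}\|\Delta_IX^{\It}\|_{L_2}&=\sigma'_I\|g(\cdot,H'_I)\|_{L_2}+o(1).
\end{align*}
The diagonal entries of the Hilbert--Schmidt matrix $\Sigma^{\cl}-\Sigma$ tend to zero. Letting $I$ shrink to $t\in\T$, we obtain first $H'_t=H_t$ and then $\sigma'_t=\sigma$. Finally, $\En(H)\le C\|H\|_H^2<\infty$.

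\medskip\noindent\underline{Step (iii): Necessity for $a=0$.}
Step (ii), applied to all windows $[a',1]$, shows that $\theta'=\theta$ on $[0,1]$. We may again assume $\theta=\theta'$. In this step, constants may depend on $\theta$. For $i\ge1$, let $\lambda=2^i$ and $J_i=[1/\lambda,2/\lambda]$, and let $e_i$ be the contribution of the intervals $I\subseteq J_i$ to \eqref{eq:energy}. The remaining intervals $[0,2^{-j}]$ contribute at most $C(1+j)^22^{-2j\eta}$ each. We thus need to show that $\sum_ie_i<\infty$.

We first show that $e_i$ is bounded. The functions $u_i(s)=\sqrt\lambda\,e^{\lambda s}\mathbf 1_{s\le2/\lambda}$ are bounded in $L_2$, so $\|A^{\cl}u_i\|_H\le C$. For $\tau\in[1,2]$, put $y(\tau)=(H_{\tau/\lambda}-H_0)\log\lambda$, which is bounded uniformly in $i$. Then
\[
\lambda^{H_0}A^{\cl}u_i(\tau/\lambda)=\sigma(e^\tau-1)\,\Gamma\Big(H_0+\frac12+\frac{y(\tau)}{\log\lambda}\Big)e^{-y(\tau)} .
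\]
By \eqref{eq:digamma}, this relation can be inverted for $y$ with $C^2$ bounds which are uniform in $i$. We apply Lemma~\ref{lem:det}(b) as in \eqref{eq:invert}, on the interval $[1,2]$ and with the exponent $H_{\tau/\lambda}$. Since $\lambda^{H_I}\asymp\lambda^{H_0}$ for $I\subseteq J_i$, we get
\[
e_i\le C\sum_{I\subseteq J_i}(\lambda|I|)^{-2H_I}(\Delta_IH)^2\log(\lambda)^2\le C\big(1+\|A^{\cl}u_i\|_H^2\big)\le C .
\]
Consequently $E_j\le C(1+j)$, and \eqref{eq:remsum} yields $\sum_I\E R_I^2<\infty$.

Next, consider the functionals $b_i(x)=2^{iH_0}x(2^{-i})$. For $x(0)=0$,
\[
x(2^{-i})=2^{-i}x(1)-\sum_{j<i}2^{j-i}\Delta_{[0,2^{-j}]}x .
\]
Since $H_0<1$, the sequence $(b_i(x))$ is the image of $\mathbf c(x)$ under a bounded operator on $\ell^2$. This operator involves only $x(1)$ and the intervals $[0,2^{-j}]$. By \eqref{eq:decomp}, the variables $b_i^{\cl}=b_i(X^{\cl})$ and $b_i^{\It}=b_i(X^{\It})$ therefore satisfy $\sum_i\E(b_i^{\cl}-b_i^{\It})^2<\infty$, and they have bounded variances. Moreover, $\Sigma^{\cl}-\Sigma$ is Hilbert--Schmidt, so the array
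\begin{multline*}
\Cov(\mathbf c_I(X^{\cl}),b_i^{\cl})-\Cov(\mathbf c_I(X^{\It}),b_i^{\It})\\
=\mathbf c_I(H)\Cov(Z_I,b_i^{\cl})+\Cov(R_I,b_i^{\cl})+\Cov(\mathbf c_I(X^{\It}),b_i^{\cl}-b_i^{\It})
\end{multline*}
is square summable. On the pairs $(I,i)$ with $I\subseteq J_i$, the second term is square summable because $\sum_I\E R_I^2<\infty$, and the third by Lemma~\ref{lem:ito}(a). Hence so is the first. By scaling, uniformly in $I\subseteq J_i$ as $i\to\infty$,
\[
\Cov(Z_I,b_i^{\cl})=-\sigma^2\lambda^{-H_0}\log(\lambda)\,\big[\Cov\big(Y(\lambda m_I,H_0),Y(1,H_0)\big)+o(1)\big].
\]
The covariance of the fBm at times $1$ and $\lambda m_I\in[1,2]$ is bounded away from zero. Thus $|\Cov(Z_I,b_i^{\cl})|\ge cw(r_I)$ for large $i$, and $\sum_ie_i<\infty$.
\end{proof}

\subsection{Inference from discrete observations}

In the classical model, the increments of $H$ contaminate the pilot estimator. We measure this effect by
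\[
\rho_n(t)^2=\max_{j\in\{M,2M\}}2^{2jH_t}Q_j[H](t),
\]
and we set $\rho_n=0$ in the It\^o model.

\begin{lemma}\label{lem:pilot}
In both models, there are random variables $\Xi_n$, tight uniformly in $\theta$, such that for all $t\in\T$ and $j\in\{M,2M\}$
\[
\Big|\frac{Q_j[X](t)^{1/2}}{\sigma_t\,\nu(H_t)^{1/2}\,2^{-jH_t}}-1\Big|\le\Xi_n\big(n^{-\delta}+\rho_n(t)\big).
\]
Whenever the right side is at most $\frac12$, we have $N|\widehat H_t-H_t|+|\widehat\sigma_t-\sigma_t|\le C\Xi_n(n^{-\delta}+\rho_n(t))$.
\end{lemma}

\begin{proof}
Since $\theta$ varies by $O(n^{-\delta})$ on each window $J(t)$, it suffices to consider one point $t$ per window. Let $I\subset J(t)$ have level $j$.

In the It\^o model, the increment of $X$ over $I$ differs from that of $\sigma_tY(\cdot,H_t)$ by a Gaussian variable with standard deviation at most $Cn^{-\delta}2^{-jH_t}$. Indeed, the proof of \eqref{eq:envelope} applies to first differences, with an envelope decaying like $v^{p'-3/2}$. This envelope remains square integrable after multiplication by a small power of $v$. Passing from $\theta_I$ to $\theta_t$ is covered by \eqref{eq:field}. In the classical model, the same approximation holds up to an additional term bounded by $\sigma\sup|\partial_hY|\,|H_{r_I}-H_{l_I}|$. A union bound controls all Gaussian errors simultaneously, after decreasing $\delta$.

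The increments of $Y(\cdot,H_t)$ have correlations $O(i^{2\uH-2})$ at lag $i$, and each window contains at least $2^{M/2}$ of them. The average of their squares thus has relative standard deviation $O(n^{-\delta})$. All moments are equivalent on the second Wiener chaos, so a union bound over the windows applies again. The triangle inequality for $Q_j^{1/2}$ gives the first claim, and the second follows from the definition of $\widehat\theta$.
\end{proof}

\begin{lemma}\label{lem:anti}
Consider the classical model, and let $a'\in[0,1)$ and $\zeta=(B_1-B_{a'})/\sqrt{1-a'}$. Write $X=X^\perp+\zeta x$, with $x$ deterministic and $X^\perp$ independent of $\zeta$. Suppose that, along a subsequence, $t_n\in\T$ and both $t_n-a'$ and $\rho_n(t_n)$ are bounded below by a positive constant. Then, along this subsequence,
\[
P\big(|\log\widehat\sigma_{t_n}-b_n|\le\varepsilon_n\big)\to0
\]
for all $X^\perp$-measurable real variables $b_n$ and all $\varepsilon_n\to0$.
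\end{lemma}

\begin{proof}
The function $x$ is a positive multiple of $(t-a')_+^{H_t+1/2}/(H_t+\frac12)$. Near $t_n$, its partial derivative in $H_t$ is negative and bounded away from zero. Hence $Q_j[x]^{1/2}\ge cQ_j[H]^{1/2}-C2^{-j}$ at $t_n$. By \eqref{eq:field}, also $\E Q_j[X]\le C(2^{-2jH_{t_n}}+Q_j[H])$. For the level $j$ which attains $\rho_n(t_n)$, we obtain for large $n$
\begin{align}
Q_j[x](t_n)\ge c\,\E Q_j[X](t_n), \label{eq:leading}
\end{align}
where $c$ depends on the assumed lower bounds.

Given $X^\perp$, we have $Q_M[X](t_n)=\bar p_n\,p_n(\zeta)$ and $Q_{2M}[X](t_n)=\bar q_n\,q_n(\zeta)$. Here $\bar p_n,\bar q_n$ are the conditional means, and $p_n,q_n$ belong to the compact set of nonnegative polynomials of degree at most two with Gaussian mean one. In particular, $\log p_n(\zeta)$ and $\log q_n(\zeta)$ are tight. So $\widehat H_{t_n}$ differs from an $X^\perp$-measurable variable by $O_P(1/N)$, and
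\[
2(\log\widehat\sigma_{t_n}-b_n)=\log\frac{p_n(\zeta)^2}{q_n(\zeta)}-b_n'+o_P(1)
\]
for some $X^\perp$-measurable $b'_n$.

Let $(p,q,b')$ be any subsequential limit in law of $(p_n,q_n,b_n')$, with $b'\in[-\infty,\infty]$. It is independent of $\zeta$. The left side of \eqref{eq:leading} is the coefficient of $\zeta^2$ in $Q_j[X](t_n)$. By Markov's inequality, at least one of $p,q$ therefore has degree two, almost surely. A nonnegative polynomial cannot have degree one, so $p^2/q$ is not constant. Hence $\log(p(\zeta)^2/q(\zeta))=b'$ has probability zero, and the claim follows from the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $\beta_I=\mathbf c_I(f_H)$ for the levels $j_0\le j<j_1$. Then
\[
S(H)=\sum_I\beta_I\,\mathbf c_I(X),\qquad V(\theta)=\Big\|\sum_I\beta_I\psi_I\Big\|_{L_2}^2 .
\]
If $\En(H)=\infty$, then $\|\beta\|\to\infty$ by \eqref{eq:invert} with $H'=H$. Both $S$ and $V$ are Lipschitz in the values of $\theta$ on bounded sets, with constant at most $2^{Cj_1}(1+\|X\|_\infty)$.

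\medskip\noindent\underline{Ad (i):}
By Lemma~\ref{lem:pilot} and $j_1=o(N)$, replacing $\widehat\theta$ by $\theta$ changes $S$ and $V$ by $o_P(1)$, uniformly on $\Theta$. The variable $S(H)$ is centered Gaussian with standard deviation $s=\|\sum_I\beta_I\varphi_I\|_{L_2}$, and $s\asymp\|\beta\|$ by Lemma~\ref{lem:ito}(d). By \eqref{eq:level}, $|s-\sqrt V|\le C2^{-\delta j_0}s$, which gives the bound on the level. If $\|\beta\|\to\infty$, any fixed number of levels contributes $o(s)$ to $s$ and to $\sqrt V$. Then \eqref{eq:level} gives $s/\sqrt{1+V}\to1$, and $T_n$ is asymptotically standard normal. The claim on $U_n$ follows from Lemma~\ref{lem:pilot}.

\medskip\noindent\underline{Ad (ii):}
In the classical model, \eqref{eq:template} gives
\begin{align}
\Cov\Big(S(H),\int_{-\infty}^1e^{2s}\,dB_s\Big)=\sigma\|\beta\|^2,\qquad\text{hence}\qquad\Var S(H)\ge c\|\beta\|^4 . \label{eq:blowup}
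\end{align}
Suppose that
\begin{align}
\|\widehat\sigma-\sigma\|_\infty=o_P(1),\qquad 2^{Cj_1}\|\widehat H-H\|_\infty=o_P(1)\quad\text{for every }C . \label{eq:good}
\end{align}
Then $S(\widehat H)=S(H)+o_P(1)$. The family $(\psi_I)$ has bounded norm by \eqref{eq:level} and Lemma~\ref{lem:ito}(a), so $V(\widehat\theta)\le C(1+\|\beta\|^2)$ with probability tending to one. Since $S(H)$ is Gaussian and $\|\beta\|\to\infty$, \eqref{eq:blowup} shows that $|T_n|\to\infty$ in probability. For $\eta>\uH$, we have $\sup_t\rho_n(t)\le C2^{-M(\eta-\uH)}$, so \eqref{eq:good} follows from Lemma~\ref{lem:pilot}.

\medskip\noindent\underline{Ad (iii):}
Suppose that the probability of $\{|T_n|\le z,\ U_n\le1/N\}$ stays bounded away from zero along a subsequence, and restrict to this subsequence. First take $a'=(1+a)/2$, $t_n=1$ and $b_n=\log\widehat\sigma_a$ in Lemma~\ref{lem:anti}. This $b_n$ is $X^\perp$-measurable, because $x$ vanishes on $[a,a']$. The lemma forces $\rho_n(1)\to0$, and hence $\widehat\sigma_1\to\sigma$ in probability by Lemma~\ref{lem:pilot}.

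Now take $a'=0$, $b_n=\log\sigma$, and $t_n$ with $\rho_n(t_n)\ge\frac12\sup_t\rho_n(t)$. On the event $U_n\le1/N$, we have $\log\widehat\sigma_{t_n}=b_n+o_P(1)$. So Lemma~\ref{lem:anti} forces $\sup_t\rho_n(t)\to0$. By Lemma~\ref{lem:pilot}, $\widehat\sigma$ is uniformly consistent and $\|\widehat H-H\|_\infty=o_P(1/N)$. As $j_1=o(\log N)$, this implies \eqref{eq:good}. Thus $|T_n|\to\infty$ in probability, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lecam}]
The set $\mathcal P_\gamma$ is compact for the uniform norm, and contained in a class $\Theta_0$ with $\eta=\gamma\wedge1$.

\medskip\noindent\underline{Step (i): Fine scales for $\gamma>\uH+\frac12$.}
We have $|\Delta_IH|\le C|I|^{\gamma\wedge2}$ and $\omega_I(H)\le C|I|^\eta$. By \eqref{eq:envelope}, \eqref{eq:decomp} and \eqref{eq:rem}, for $I\in\D_j$,
\begin{align}
\|\mathbf c_I(X^{\cl}-X^{\It})\|_{L_2}\le C\big(2^{j(\uH-(\gamma\wedge2))}+(1+j)2^{-j\eta}+2^{j(\uH-2\eta)}\big)\le C2^{-j(\frac12+\delta)} . \label{eq:smooth}
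\end{align}
Fix $\ell$, and let $F_{\ell,\ell'}$ be the vector of all $\Delta_IX$ with levels $\ell\le j<\ell'$. By \eqref{eq:smooth}, Lemma~\ref{lem:ito}(d) and \eqref{eq:TV}, the laws of $F_{\ell,N}$ in the two models differ by at most $C2^{-\delta\ell}$ in total variation, uniformly in $\theta$ and $N$. Since $\ell$ is arbitrary, it remains to show that in either model the data can be regenerated from $F_{\ell,N}$ with vanishing error.

\medskip\noindent\underline{Step (ii): Regenerating the coarse scales.}
In either model, the covariance of $\mathbf c(X)$ is continuous in $\theta\in\mathcal P_\gamma$ for the operator norm. Indeed, $\Phi^0$ is continuous by \eqref{eq:cauchy}. The remaining parts of $\mathbf cA$ and $\mathbf cA^{\cl}$ are continuous in each coordinate, and have uniformly small tails by \eqref{eq:level} and \eqref{eq:smooth}. The covariance is boundedly invertible, by Lemma~\ref{lem:ito}(d) and \eqref{eq:factor}.

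Let $W_{\ell'}(\theta)$ be the conditional covariance matrix of the coefficients of $\Pi_\ell X$ given $F_{\ell,\ell'}$, for $\ell'\le\infty$. As a Schur complement, it is positive definite and continuous in $\theta$. It decreases to $W_\infty(\theta)$ as $\ell'\to\infty$. For $N\ge\ell'$, the expected divergence of the conditional law of $\Pi_\ell X$ given $F_{\ell,N}$ from its conditional law given $F_{\ell,\ell'}$ equals
\[
\tfrac12\log\frac{\det W_{\ell'}}{\det W_N}\le\tfrac12\log\frac{\det W_{\ell'}}{\det W_\infty}.
\]
By Dini's theorem, this tends to zero uniformly in $\theta$ as $\ell'\to\infty$.

For fixed $\ell'$, the conditional law given $F_{\ell,\ell'}$ is a nondegenerate Gaussian regression of fixed dimension, whose parameters are uniformly continuous in $\theta$. We may therefore draw from it with $\theta$ replaced by any uniformly consistent estimator based on $F_{\ell,N}$, at a cost $o(1)$ in total variation. To obtain such an estimator, compute $\widehat\theta$ from $X-\Pi_\ell X$ and take the closest point in a finite $\frac1n$-net of $\mathcal P_\gamma$. Removing $\Pi_\ell X$ changes the increments at level $j$ by $O_P(2^{-j})$, so consistency follows from Lemma~\ref{lem:pilot} and $\eta>\uH$. Letting $n\to\infty$ and then $\ell'\to\infty$ proves the equivalence.

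\medskip\noindent\underline{Step (iii): Non-equivalence for $\gamma\le\uH+\frac12$.}
Fix $\sigma$, put $b=\uH+\frac12$, and consider on $\T$
\[
H^{(0)}_t=\uH,\qquad H^{(1)}_t=\uH-\epsilon\, n^{-b}\sin^2\big(\tfrac{\pi n}2\tfrac{t-a}{1-a}\big).
\]
For small $\epsilon>0$, both parameters belong to $\mathcal P_\gamma$. Normalize all coefficients with $\uH$. In the It\^o model, each of the at most $n+1$ observed coefficients changes by at most $CNn^{-b}$ in $L_2$, by the mean value theorem as in \eqref{eq:envelope}. By \eqref{eq:TV}, the two laws have total variation distance $O(Nn^{1/2-b})$, which tends to zero.

In the classical model, let $S^{(0)}$ and $S^{(1)}$ be the values of $n^{-1/2}\sum_{I\in\D_{N-1}}\mathbf c_I(X)$ for the two Hurst functions. On the grid, these functions differ only at the midpoints of $\D_{N-1}$. A Taylor expansion in $h$ gives, in $L_2$ and for some constant $c_0>0$,
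\[
S^{(1)}=S^{(0)}+c_0\,\epsilon\,\overline Z+o(1),\qquad\overline Z=\int_\T\partial_hY(t,\uH)\,dt .
\]
By \eqref{eq:template} and \eqref{eq:digamma}, $\overline Z$ has nonzero covariance with $\int_{-\infty}^1e^{2s}dB_s$, so $\Var\overline Z>0$. By Lemma~\ref{lem:ito}, $\Var S^{(0)}\asymp1$, and the covariances of $\overline Z$ with the coefficients of $Y(\cdot,\uH)$ are square summable. The latter implies $\Cov(S^{(0)},\overline Z)\to0$. Hence $\Var S^{(1)}/\Var S^{(0)}$ stays away from one, and the total variation distance of the two classical laws stays away from zero. Markov kernels do not increase this distance, so the experiments are not asymptotically equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regret}]
For the lower bound, let $\beta=\mathbf c(\Pi_Nf_H)$. The statistic $\langle\beta,\mathbf c(X)\rangle$ is observable. Its variance is at least $c\|\beta\|^4$ in the classical model, as in \eqref{eq:blowup}, and at most $C\|\beta\|^2$ in the It\^o model. By \eqref{eq:invert}, the ratio $r$ of these variances is at least $c\En_N(H)-C$. The data processing inequality gives $\mathcal R_n\ge\frac12(r-1-\log r)\ge\frac r4-\frac12$.

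For the upper bound, take $K_0$ and $D$ from Step (i) of the proof of Theorem~\ref{thm:dichotomy}, and set $K=K_0+A_+^{-1}\Pi_ND$. This operator has finite rank, and $A(\Id+K)u=A^{\cl}u$ on the grid. Hence $\mathcal R_n$ is bounded by \eqref{eq:KL}. By \eqref{eq:HS},
\[
\|K\|_{\HS}^2\le C(1+\En_N(H)+\epsilon_N).
\]
By Lemma~\ref{lem:ito}(c), $K$ is block triangular with respect to $L_2(-\infty,a]$ and the spaces $L_2(J)$, $J\in\D_N$. The first diagonal block is $K_0$. For $u\in L_2(J)$, the function $\Pi_NDu$ vanishes to the left of $J$ and is linear on $J$, with terminal value
\[
\sigma\int_J\big[(r_J-s)^{H_{r_J}-\frac12}-(r_J-s)^{H_s-\frac12}\big]u(s)\,ds=O\big(|J|^{H_J}Nn^{-\eta}\|u\|_{L_2}\big).
\]
By Lemma~\ref{lem:ito}(b), the diagonal block for $J$ has rank at most one, and its trace satisfies $|\kappa_J|\le CNn^{-\eta}\le\frac12$ for large $n$. Thus $\Id+K$ is invertible, and
\[
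\tr K-\log|\det(\Id+K)|\le C+\sum_{J\in\D_N}\big(\kappa_J-\log(1+\kappa_J)\big)\le C+\sum_{J\in\D_N}\kappa_J^2\le C(1+\epsilon_N).
\]
This proves the upper bound. If $\En(H)<\infty$, then $\mathcal R_n\le\KL(P^{\cl}_\theta\|P^{\It}_\theta)<\infty$ by Theorems~\ref{thm:dichotomy} and \ref{thm:FH}. Otherwise, the lower bound diverges.
\end{proof}

\end{document}
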